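\documentclass[11pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\pd}{{p'(\cdot)}}
\newcommand{\qq}{{q(\cdot)}}
\newcommand{\CD}{C_{\mathrm{D}}}
\allowdisplaybreaks

\title{Diening's averaging criterion for arbitrary exponents\\ in spaces of homogeneous type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We characterize the weak and the strong type of the Hardy--Littlewood maximal operator on $L^\pp$ for every exponent with values in $[1,\infty]$ and every space of homogeneous type. The weak type is always equivalent to the uniform boundedness of averaging operators over disjoint cubes. If $p_->1$, so is the strong type; in particular, Diening's criterion holds for unbounded exponents. If $p_-=1$, the strong type requires one further condition on pairs of nested cubes.

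\medskip\noindent
\textbf{MSC~2020:} 42B25, 46E30, 30L99.
\end{abstract}

\section{Introduction}

Diening~\cite{LD05} proved that, when $1<p_-\le p_+<\infty$, the maximal operator $M$ is bounded on $L^\pp(\mathbb{R}^n)$ exactly when the averaging operators over families of disjoint cubes are uniformly bounded. Shalukhina extended this to unbounded spaces of homogeneous type with a Borel-semiregular measure, and recently gave a short proof~\cite[Theorem~1.1]{AS-short}. Other criteria on $\mathbb{R}^n$ are due to Lerner~\cite{AL23,AL26a,AL26b} and to Gon\c{c}alves, Oikari and Roberts~\cite{GOR}. All of them assume $1<p_-\le p_+<\infty$. For $p_+=\infty$, Adamadze, Diening and Kopaliani~\cite{ADK} showed that the Muckenhoupt and Nekvinda conditions together are sufficient if $p_->1$. Their theorem was carried over to spaces of homogeneous type in~\cite{AS-ends}, where it gives a criterion if the space is bounded.

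We remove the upper bound on the exponent and the assumptions on the space. We also show that the weak type inequality is already enough.

\begin{theorem}[Averaging criterion]\label{th:main}
Let $(\Omega,d,\mu)$ be a space of homogeneous type with a dyadic system $\mathscr{D}$, and let $\pp:\Omega\to[1,\infty]$ be measurable with $p_->1$. The following are equivalent:
\begin{enumerate}
\item[\textnormal{(a)}] $M$ is bounded on $L^\pp(\Omega,\mu)$;
\item[\textnormal{(b)}] the operators
\[
T_\mathcal{Q}f:=\sum_{Q\in\mathcal{Q}}\bigg(\frac1{\mu(Q)}\int_Q|f|\,d\mu\bigg)\one_Q
\]
are bounded on $L^\pp(\Omega,\mu)$, uniformly over all families $\mathcal{Q}\subseteq\mathscr{D}$ of pairwise disjoint cubes;
\item[\textnormal{(c)}] there is $A$ such that $\|t\,\one_{\{Mf>t\}}\|_\pp\le A\|f\|_\pp$ for all $f$ and all $t>0$.
\end{enumerate}
\end{theorem}

The example $\pp\equiv1$ shows that the hypothesis $p_->1$ cannot simply be omitted. Our second theorem describes what happens without it. Write $\|\cdot\|_{\pp,Q}$ for the Luxemburg norm on the probability space $(Q,\mu/\mu(Q))$, and put
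\[
\Phi_Q(u):=\|e^{u/\pp}\|_{\pp,Q}\,\|e^{-u/\pp}\|_{\pd,Q},\qquad u\in\mathbb{R}.
\]
This is the Muckenhoupt ratio $\mu(Q)^{-1}\|\one_Q\|_\pp\|\one_Q\|_\pd$, computed after rescaling $\mu$ so that $Q$ has mass $e^u$.

\begin{theorem}[Arbitrary exponents]\label{th:all}
Let $(\Omega,d,\mu)$ and $\mathscr{D}$ be as above, and let $\pp:\Omega\to[1,\infty]$ be any measurable function.
\begin{enumerate}
\item[\textnormal{(i)}] Each of \textnormal{(b)} and \textnormal{(c)} is equivalent to the existence of $K_0\ge2$ such that
\begin{equation}\label{T}\tag{T}
\begin{gathered}
\Phi_Q(\log\mu(Q))\le K_0\quad\text{for all }Q\in\mathscr{D},\\
\mu\Big(\bigcup\{Q\in\mathscr{D}:\Phi_Q(u)>K_0\}\Big)\le K_0(1+u)e^u\quad\text{for all }u\ge0.
\end{gathered}
\end{equation}
\item[\textnormal{(ii)}] Statement \textnormal{(a)} holds if and only if \textnormal{(b)} holds and there are $C\ge1$ and $\delta\in(0,1]$ such that, for all cubes $R\subseteq Q$ of the same grid,
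\begin{equation}\label{D}\tag{D}
\|\one_R\|_\pd\le C\Big(\frac{\mu(R)}{\mu(Q)}\Big)^{\delta}\|\one_Q\|_\pd.
\end{equation}
\end{enumerate}
\end{theorem}

The implication (b)$\Rightarrow$(c) is standard~\cite{DHHR11,ZN24}. To our knowledge, (b)$\Rightarrow$(a) for $p_+=\infty$ is new even on $\mathbb{R}^n$, and (c)$\Rightarrow$(b) is new even for bounded exponents on $\mathbb{R}^n$. Since $\Phi_Q$ is unchanged when $\pp$ and $\pd$ are interchanged, the weak type is a self-dual property. In particular, if $p_+<\infty$, then $M$ is of weak type on $L^\pp$ if and only if it is bounded on $L^\pd$.

The proof in~\cite{AS-short} rests on a reverse H\"older inequality, which makes the errors in a Jensen-type inequality decay geometrically. That inequality degenerates as $p_+\to\infty$. We obtain polynomial decay instead, and this suffices. After the preliminaries in Section~\ref{sec:prelim}, the argument has three parts.
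\begin{enumerate}
\item Section~\ref{sec:test} derives \eqref{T} from the weak type by the threshold argument of~\cite{AL17,AS-short}. For bounded exponents on $\mathbb{R}^n$, a related packing estimate is deduced from the strong type in~\cite{AL26b}. Convexity in the level is also used in~\cite{GOR,AL26b}.
\item Section~\ref{sec:median} contains the main new tool, a \emph{median inequality with summable error} that holds for all exponents satisfying \eqref{T}. It combines a counting argument with a reverse H\"older estimate applied only where $\pp$ is logarithmically small.
\item Section~\ref{sec:proof} proves both theorems. As in~\cite{LD05}, we pass through sequence spaces indexed by cubes. One step uses a telescoping argument from~\cite{GOR}.
\end{enumerate}

On non-atomic spaces, the proof shows that (b) and \eqref{D} force $p_->1$, in agreement with~\cite{DHHMS09,AS-ends}. On such spaces, and in particular on $\mathbb{R}^n$, $M$ is therefore bounded if and only if $p_->1$ and (b) holds. When there are atoms, $M$ may be bounded although $p_-=1$~\cite{AS-ends}, and Theorem~\ref{th:all}(ii) identifies all such exponents. We do not consider weights: the averaging criterion is false for weighted variable Lebesgue spaces~\cite{GOR}.

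\section{Preliminaries}\label{sec:prelim}

Let $(\Omega,\mu)$ be a complete $\sigma$-finite measure space and let $\pp:\Omega\to[1,\infty]$ be measurable. We write $p_-$ and $p_+$ for its essential infimum and supremum, and define $\pd$ by $1/\pp+1/\pd=1$. Our conventions are $1/\infty=0$, $1/0=\infty$, $t^\infty=0$ for $0\le t\le1$, and $t^\infty=\infty$ for $t>1$. Then $(e^{u/p}t)^p=e^ut^p$ for all $p\in[1,\infty]$. The space $L^\pp(\Omega,\mu)$ is defined by
\[
\varrho_\pp(f):=\int_\Omega|f(x)|^{p(x)}\,d\mu(x),\qquad
\|f\|_\pp:=\inf\{\lambda>0:\varrho_\pp(f/\lambda)\le1\}.
\]

\begin{theorem}[Basic properties]\label{th:toolbox}
For measurable $f$, $g$ and $f_k$, the following hold:
\begin{enumerate}
\item[\textnormal{(a)}] \emph{(norm and modular)} If $\|f\|_\pp\le1$, then $\varrho_\pp(f)\le\|f\|_\pp$. If $\|f\|_\pp>1$, then $\varrho_\pp(f)\ge\|f\|_\pp$.
\item[\textnormal{(b)}] \emph{(H\"older's inequality)} $\int|fg|\,d\mu\le2\|f\|_\pp\|g\|_\pd$.
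\item[\textnormal{(c)}] \emph{(norm conjugate formula)} $\|f\|_\pp\le2\sup\{\int|fg|\,d\mu:\|g\|_\pd\le1\}$.
\item[\textnormal{(d)}] \emph{(Fatou property)} If $0\le f_k\nearrow f$, then $\|f_k\|_\pp\nearrow\|f\|_\pp$.
\item[\textnormal{(e)}] \emph{(log-convexity)} $\||f|^{1-\theta}|g|^\theta\|_\pp\le\|f\|_\pp^{1-\theta}\|g\|_\pp^\theta$ for $0<\theta<1$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a)--(d) see Lemmas~3.2.4 and~3.2.20, Corollary~3.2.14 and Theorem~2.3.17 in~\cite{DHHR11}. For (e), normalize $f$ and $g$ and use $|f|^{1-\theta}|g|^\theta\le(1-\theta)|f|+\theta|g|$.
\end{proof}

\begin{definition}
A \emph{space of homogeneous type} $(\Omega,d,\mu)$ consists of a quasi-metric $d$ and a complete measure $\mu$ for which Borel sets and balls are measurable and $0<\mu(B(x,2r))\le C_\mu\,\mu(B(x,r))<\infty$ for all $x\in\Omega$ and $r>0$.
\end{definition}

We write $|f|_E:=\fint_E|f|\,d\mu$ and $Mf(x):=\sup_{B\ni x}|f|_B$, the supremum being over balls. By a dyadic system we mean one provided by the following result of Hyt\"onen and Kairema~\cite[Theorems~2.2 and~4.1]{HK12}.

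\begin{theorem}[Adjacent grids]\label{th:HK}
There are constants $\eta\in(0,1)$ and $c,C>0$, and a finite union $\mathscr{D}=\mathscr{D}^1\cup\dots\cup\mathscr{D}^N$ of grids, with these properties. Each grid is the union of countable Borel partitions $\mathscr{D}^i_k$ of $\Omega$, $k\in\mathbb{Z}$, and $\mathscr{D}^i_{k+1}$ refines $\mathscr{D}^i_k$. Each $Q\in\mathscr{D}^i_k$ satisfies $B(x_Q,c\eta^k)\subseteq Q\subseteq B(x_Q,C\eta^k)$ for some point $x_Q$. Each ball $B$ lies in a cube $Q\in\mathscr{D}$ with $\mu(Q)\le C\mu(B)$.
\end{theorem}

It follows that $Mf$ is pointwise comparable to $\max_iM^{\mathscr{D}^i}f$, where $M^{\mathscr{D}^i}$ is the maximal operator over the cubes of $\mathscr{D}^i$. (This measurable function may replace $Mf$ in all statements.) Also, $T_\mathcal{Q}$ is a sum of $N$ averaging operators, one for each grid. Hence each of (a), (b), (c), \eqref{T} and \eqref{D} holds if and only if its analogue holds in every grid.

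\emph{From now on we fix one grid $\mathcal{G}$. The word ``cube'' refers to $\mathcal{G}$, and all five conditions are understood for $\mathcal{G}$ and $M^\mathcal{G}$.} The letter $C$ denotes constants depending only on the space and the exponent.

Let $Q_k(x)$ be the cube of generation $k$ containing $x$, and put $\mu_x:=\mu(\{x\})$. We call $x$ an \emph{atom} if $\mu_x>0$. We use the following consequences of Theorem~\ref{th:HK} and doubling.
\begin{itemize}
\item As $k\to\infty$, the cubes $Q_k(x)$ decrease to $\{x\}$, so $\mu(Q_k(x))\to\mu_x$.
\item If $R\subsetneq Q$, the smallest cube $\widehat R$ strictly containing $R$ satisfies $\widehat R\subseteq Q$ and $\mu(\widehat R)\le\CD\,\mu(R)$, where $\CD\ge1$ is a fixed constant.
\item There is $\rho_0\in(0,1]$ such that every cube lies in a cube of measure at least $\rho_0$. Indeed, $\mu(B(x,\eta^k))\le C\mu(Q_k(x))$, and these balls exhaust $\Omega$ as $k\to-\infty$.
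\item The union of any family of cubes is an increasing limit of unions of finite disjoint subfamilies.
\end{itemize}

Finally, put $\alpha:=1/\pp$. For each cube fix a \emph{median} $m_Q\in[0,1]$ of $\alpha$, so that each of the sets $\{\alpha\ge m_Q\}$ and $\{\alpha\le m_Q\}$ fills at least half of $Q$. Then $m_Q':=1-m_Q$ is a median of $1/\pd$.

\section{The Weak Type Inequality and Exceptional Cubes}\label{sec:test}

By Theorem~\ref{th:toolbox}(e), $\log\Phi_Q$ is convex. Moreover, $\Phi_Q(0)=1$ and
\[
\Phi_Q(\log\mu(Q))=\mu(Q)^{-1}\|\one_Q\|_\pp\|\one_Q\|_\pd.
\]

\begin{lemma}[Exceptional cubes]\label{le:weak}
If $\|t\,\one_{\{M^\mathcal{G}f>t\}}\|_\pp\le A\|f\|_\pp$ for all $f$ and $t>0$, where $A\ge1$, then \eqref{T} holds with $K_0=4eA$.
\end{lemma}
\begin{proof}
The hypothesis gives $|f|_Q\|\one_Q\|_\pp\le A\|f\|_\pp$. Hence $\Phi_Q(\log\mu(Q))\le2A$ by the norm conjugate formula.

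Fix $u\ge0$ and a cube with $\Phi_Q(u)>K_0$. Then $\mu(Q)<e^u$, because $\Phi_Q\le2A$ between $0$ and $\log\mu(Q)$. Put $t_Q:=\|e^{u\alpha}\|_{\pp,Q}^{-1}\in[e^{-u},1]$, so that $\|e^{-u\alpha}\|_{\pd,Q}>4eAt_Q$. By the norm conjugate formula, there is $h\ge0$ with $\|h\|_{\pp,Q}\le1$ such that $g_Q:=he^{-u\alpha}\one_Q$ satisfies
\[
|g_Q|_Q>2eAt_Q\qquad\text{and}\qquad\varrho_\pp(g_Q)\le e^{-u}\mu(Q).
\]
Since $\|2t_Qe^{u\alpha}\|_{\pp,Q}=2$, Theorem~\ref{th:toolbox}(a) also gives $\varrho_\pp(2t_Q\one_Q)\ge2e^{-u}\mu(Q)$.

Sort these cubes into at most $1+u$ classes according to the integer $n\ge0$ with $e^{-n-1}<t_Q\le e^{-n}$. Let $\mathcal{Q}$ be a finite disjoint family from one class, and put $\sigma:=e^{-u}\sum_{Q\in\mathcal{Q}}\mu(Q)$. If $\sigma\le1$, then $f:=\sum_{Q\in\mathcal{Q}}g_Q$ has norm at most $1$, and $M^\mathcal{G}f>2Ae^{-n}$ on $\bigcup\mathcal{Q}$. Therefore
\[
1\ge\varrho_\pp\big(2e^{-n}\one_{\bigcup\mathcal{Q}}\big)\ge2\sigma.
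\]
So $\sigma\le1$ implies $\sigma\le\frac12$. A single cube has $\sigma<1$, hence $\sigma\le\frac12$. Adding cubes one at a time, we get $\sigma\le\frac12$ for every such $\mathcal{Q}$. Thus each class covers a set of measure at most $e^u$.
\end{proof}

For the rest of this section and throughout the next one, we assume \eqref{T} and put $K:=2K_0\ge4$. Since \eqref{T} is symmetric, all conclusions also hold for $\pd$, with the medians $m_Q'$. Define
\[
\Psi_Q(u):=\|e^{u(\alpha-m_Q)}\|_{\pp,Q},\qquad u_Q:=\sup\{u\ge0:\Psi_Q(u)\le K\}\in[0,\infty].
\]

\begin{lemma}[Consequences of the test]\label{le:basic}
The following hold:
\begin{enumerate}
\item[\textnormal{(a)}] \emph{(single cubes)} $\frac12\mu(Q)^{m_Q}\le\|\one_Q\|_\pp\le K\mu(Q)^{m_Q}$ and $\mu(Q)\le e^{u_Q}$. For every real $u$ with $\min\{0,\log\mu(Q)\}\le u\le u_Q$,
\begin{equation}\label{eq:window}
\fint_Q\big(e^{-um_Q}/K\big)^{p(x)}\,d\mu(x)\le e^{-u}.
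\end{equation}
\item[\textnormal{(b)}] \emph{(packing)} For every disjoint family $\mathcal{Q}$ and every $U\ge1$,
\[
\sum_{Q\in\mathcal{Q},\ u_Q\le U}\mu(Q)e^{-u_Q}\le CU^2.
\]
\item[\textnormal{(c)}] \emph{(small cubes)} If $\mu(Q)\le1$, then $\fint_Q\mu(Q)^{-|\alpha-m_Q|}\,d\mu\le4K$.
\item[\textnormal{(d)}] \emph{(differentiation)} For every bounded Borel function $\psi$ and almost every $x$, we have $\fint_{Q_k(x)}\psi(\alpha)\,d\mu\to\psi(\alpha(x))$ and $m_{Q_k(x)}\to\alpha(x)$ as $k\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Psi_Q'(u):=\|e^{-u(\alpha-m_Q)}\|_{\pd,Q}$, so that $\Phi_Q=\Psi_Q\Psi_Q'$. A function that is at least $1$ on half of $Q$ has normalized norm at least $\frac12$. Hence $\Psi_Q$ and $\Psi_Q'$ both lie between $\frac12$ and $2\Phi_Q$.

(a) We have $\|\one_Q\|_\pp\,\mu(Q)^{-m_Q}=\Psi_Q(\log\mu(Q))\le K$ and $\Psi_Q(0)=1$. The function $\log\Psi_Q$ is convex and continuous, and \eqref{eq:window} is a restatement of $\Psi_Q(u)\le K$. All the claims follow.

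(b) If $n-1\le u_Q<n$, then $\Phi_Q(n)\ge\frac12\Psi_Q(n)>K_0$. By \eqref{T}, these cubes contribute at most $eK_0(1+n)$. Now sum over $1\le n\le U+1$.

(c) For $u=\log\mu(Q)$, H\"older's inequality gives $\fint_Qe^{\pm u(\alpha-m_Q)}\,d\mu\le2K$.

(d) The quantity $\fint_{Q_k(x)}|\alpha-m_{Q_k(x)}|\,d\mu$ tends to $0$ for every $x$. If $\mu_x=0$, this follows from (c). If $\mu_x>0$, it holds because $\mu_x/\mu(Q_k(x))\to1$. By dominated convergence, the step functions $x\mapsto m_{Q_k(x)}$ converge to $\alpha$ in $L^1$ on every cube. So $\alpha$ agrees almost everywhere with a function measurable for the $\sigma$-algebra generated by $\mathcal{G}$. The martingale convergence theorem gives the first limit. The second follows from the first by taking $\psi=\one_{[0,a]}$ and $\psi=\one_{[a,1]}$ with $a$ rational.
\end{proof}

Part (d) is the reason why no regularity of $\mu$ is needed.

\section{Median Inequality with Summable Error}\label{sec:median}

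The following inequality compares the modular of a small constant on $Q$ with the value it would have if the exponent were $1/m_Q$.

\begin{theorem}[Median inequality]\label{th:median}
Assume \eqref{T}. There are $K_*\ge K$ and functions $v_j\ge0$, $j=1,2,\dots$, with $\int_\Omega v_j\,d\mu\le Cj^{-3}$, such that for every cube $Q$ and every $j$,
\begin{equation}\label{eq:median}
\int_Q\big(e^{-j}/K_*\big)^{p(x)}\,d\mu(x)\le\mu(Q)\,e^{-j/m_Q}+\int_Qv_j\,d\mu.
\end{equation}
\end{theorem}

For real $j\ge1$, call a cube \emph{$j$-regular} if
\[
\fint_Q\big(e^{-j}/K\big)^{p(x)}\,d\mu(x)\le e^{-j/m_Q},
\]
and let $Z_j$ be the union of the cubes that are not $j$-regular. The proof needs two lemmas. The first gives \eqref{eq:median} with errors of polynomial growth.

\begin{lemma}[Polynomial bound]\label{le:poly}
Put $K_1:=e^6K^2$. For all real $j\ge1$,
\[
\int_{Z_j}\big(e^{-j}/K_1\big)^{p(x)}\,d\mu(x)\le Cj^5.
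\]
\end{lemma}
\begin{proof}
It suffices to estimate the integral over $F=\bigcup\mathcal{Q}$, where $\mathcal{Q}$ is a finite disjoint family of cubes that are not $j$-regular. Every $Q\in\mathcal{Q}$ satisfies
\begin{equation}\label{eq:irregular}
u_Q<\infty\qquad\text{and}\qquad m_Qu_Q\le j.
\end{equation}
Otherwise \eqref{eq:window} would make $Q$ $j$-regular: take $u=j/m_Q$ if $m_Q>0$, and let $u\to\infty$ if $m_Q=0$.

For $0<a\le1$, put $\Omega_a:=\{\alpha\ge a\}$. Chebyshev's inequality and \eqref{eq:window} give, for every cube $R$ and every real $u$ with $0\le u\le u_R$,
\begin{equation}\label{eq:cheb}
\mu(R\cap\Omega_a)\le\mu(R)\,e^{-u}\big(Ke^{um_R}\big)^{1/a}.
\end{equation}
Define
\[
W(a):=\mu(F\cap\Omega_a),\qquad\nu:=\max\Big\{j,\ \sup_{0<a\le1}a\log W(a)\Big\}.
\]
The number $\nu$ is finite because $\mu(F)<\infty$. Fix $a\in(0,1]$ and put
\[
b:=\frac{a^2}{6\nu},\qquad J:=j+1+\log K,\qquad U:=\frac Jb.
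\]

\medskip\noindent\textbf{Step~1: Few cubes with small median matter.}
Inside each $Q\in\mathcal{Q}$ with $m_Q\le b$, take the maximal subcubes $P$ with $m_P>a/2$. They are proper subcubes, they satisfy $m_{\widehat P}\le a/2$, and by Lemma~\ref{le:basic}(d) they cover almost all of $Q\cap\Omega_a$. At least half of each $P$ lies in $\Omega_{a/2}$, so
\[
\sum_P\mu(P)\le2W(a/2)\le2e^{2\nu/a}.
\]
Call $P$ \emph{small} if $\mu(\widehat P)\le e^{-4\nu/a^2}$. For such $P$, Lemma~\ref{le:basic}(c) gives
\[
\mu(P\cap\Omega_a)\le4K\mu(\widehat P)^{1+a/2}\le4K\CD\,e^{-2\nu/a}\mu(P).
\]
Hence the small cubes contribute at most $8K\CD$ to $W(a)$. Every other $P$ has measure at least $e^{-4\nu/a^2}/\CD$, so there are at most $2\CD e^{6\nu/a^2}=2\CD e^{1/b}$ of them. Let $\mathcal{Q}'$ consist of those $Q\in\mathcal{Q}$ that contain one of them. Then $\#\mathcal{Q}'\le2\CD e^{1/b}$.

\medskip\noindent\textbf{Step~2: Regrouping.}
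For $Q\in\mathcal{Q}'$, apply \eqref{eq:cheb} with $u=u_Q$ and with $b$ in place of $a$. By \eqref{eq:irregular} and $\mu(Q)\le e^{u_Q}$, we obtain $\mu(Q\cap\Omega_b)\le(Ke^j)^{1/b}$.

Inside each $Q\in\mathcal{Q}'$, take the maximal subcubes $R$ with $m_R>b$. They are proper subcubes and cover almost all of $Q\cap\Omega_a$. Their total measure, over all of $\mathcal{Q}'$, is at most
\[
2\,\#\mathcal{Q}'\,(Ke^j)^{1/b}\le4\CD e^U.
\]
Let $\mathcal{R}_1$ consist of the maximal cubes among their parents $\widehat R$. These have medians at most $b$ and total measure at most $4\CD^2e^U$. Let $\mathcal{R}_2:=\{Q\in\mathcal{Q}:m_Q>b\}$. By \eqref{eq:irregular}, the cubes in $\mathcal{R}_2$ have $u_Q\le U$.

The family $\mathcal{R}_1\cup\mathcal{R}_2$ is disjoint, and each of its cubes satisfies $m_R\min\{u_R,U\}\le J$. Using \eqref{eq:cheb} with $u=\min\{u_R,U\}$, and then Lemma~\ref{le:basic}(b), we get
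\[
\sum_{R\in\mathcal{R}_1\cup\mathcal{R}_2}\mu(R\cap\Omega_a)\le(Ke^J)^{1/a}\big(CU^2+4\CD^2\big).
\]

\medskip\noindent\textbf{Step~3: Conclusion.}
We have $U^2\le Cj^2\nu^2a^{-4}\le Cj^2\nu^2e^{4/a}$. Steps~1 and~2 therefore give
\[
W(a)\le Cj^2\nu^2\big(e^5K^2e^j\big)^{1/a}\qquad\text{for all }0<a\le1.
\]
Taking logarithms and using $j\le\nu$, we find $\nu\le j+C+4\log\nu$. Hence $\nu\le Cj$, and so $W(1/y)\le Cj^4(K_1e^{j-1})^y$ for $y\ge1$. With $\theta:=e^{-j}/K_1$,
\[
\int_F\theta^{p(x)}\,d\mu(x)=\log\frac1\theta\int_1^\infty\theta^y\,W(1/y)\,dy\le Cj^5\int_1^\infty e^{-y}\,dy.\qedhere
\]
\end{proof}

The second lemma is the classical stopping-time proof of the reverse H\"older inequality~\cite{CF74}, carried out away from an exceptional set. We write $w(E):=\int_Ew\,d\mu$.

\begin{lemma}[Reverse H\"older estimate]\label{le:RH}
Let $w>0$ be a bounded Borel function of $\alpha$, let $Z$ be measurable, and let $H\ge1$. Suppose that $w\ge|w|_R/H$ on at least half of each cube $R\not\subseteq Z$. Put $\varepsilon:=1/(4H\log(4\CD))$. Then for every cube $Q$ and all $\tau\ge|w|_Q$ and $\Lambda\ge1$,
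\[
w\big(\{x\in Q\setminus Z:w(x)>\Lambda\tau\}\big)\le3\Lambda^{-\varepsilon}\,w\big(\{x\in Q:w(x)>\tau/2\}\big).
\]
\end{lemma}
\begin{proof}
Let $\gamma:=4\CD$. For $k\ge0$, consider the maximal subcubes $R$ of $Q$ with $|w|_R>\gamma^k\tau$. They are proper subcubes, so $|w|_R\le\CD\gamma^k\tau$. Let $O_k$ be the union of those that are not contained in $Z$. Then $O_{k+1}\subseteq O_k$. By Lemma~\ref{le:basic}(d), $O_k$ contains almost all of $\{x\in Q\setminus Z:w(x)>\gamma^k\tau\}$.

For a cube $R$ of $O_k$ we have $\mu(R\cap O_{k+1})\le w(R)/(\gamma^{k+1}\tau)\le\mu(R)/4$. The hypothesis then gives $w(R\setminus O_{k+1})\ge w(R)/(4H)$. Thus $w(O_k)\le e^{-k/(4H)}w(O_0)$. On each cube of $O_0$, the set $\{w\le\tau/2\}$ carries at most half of the $w$-mass, so $w(O_0)\le2w(Q\cap\{w>\tau/2\})$. It remains to take $k=\lfloor\log\Lambda/\log\gamma\rfloor$ and to note that $2e^{1/4}\le3$.
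\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:median}]
Put $K_*:=K^{32}K_1$ and $\phi_j:=(e^{-j}/K_1)^{\pp}$. A $j$-regular cube satisfies \eqref{eq:median} without an error term, and every other cube lies in $Z_j$. By Lemma~\ref{le:poly}, we may therefore take $v_j:=\phi_j\one_{Z_j}$ for $j$ below any fixed bound. For large $j$, put
\[
s:=8\log j,\qquad i:=j-s\ge\frac j2,\qquad L:=\frac{\log j}{4\log K},\qquad
v_j:=\phi_j\big(\one_{Z_i}+2j^{-8}\one_{Z_j}\big).
\]
Since $\phi_j\le e^{-s}\phi_i=j^{-8}\phi_i$, Lemma~\ref{le:poly} gives $\int v_j\,d\mu\le Cj^{-3}$.

Inequality \eqref{eq:median} is clear if $Q$ is $j$-regular or $Q\subseteq Z_i$. Assume that neither is the case. Then $Q\subseteq Z_j$ and $Q$ is $i$-regular. Also $m_Q>0$, since otherwise $i$-regularity would force $p=\infty$ almost everywhere on $Q$, and $Q$ would be $j$-regular. The integral over $Q\cap Z_i$ is covered by the first term of $v_j$. We cover $Q\setminus Z_i$ by three subsets.

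\medskip\noindent\textbf{The set $Y_1$ where $p\ge1/m_Q-1/s$.}
Here $e^{-sp}\le e^{1-s/m_Q}$ and $(K/K_*)^p\le e^{-1}$. By $i$-regularity,
\[
\int_{Y_1}\big(e^{-j}/K_*\big)^{p}\,d\mu\le e^{-s/m_Q}\int_Q\big(e^{-i}/K\big)^p\,d\mu\le\mu(Q)\,e^{-j/m_Q}.
\]

\medskip\noindent\textbf{The set $Y_2$ where $p>L$.}
Here $(e^{-j}/K_*)^p\le K^{-32L}\phi_j=j^{-8}\phi_j$.

\medskip\noindent\textbf{The set $Y_3$ where $p\le L$ and $p<1/m_Q-1/s$.}
Put
\[
w:=e^{-i\min\{\pp,2L\}},\qquad\omega_R:=e^{-i\min\{1/m_R,2L\}},\qquad H:=2K^{2L}=2\sqrt j.
\]
On at least half of any cube $R$ we have $w\ge\omega_R$. If $R\not\subseteq Z_i$, then $R$ is $i$-regular, and so
\[
|w|_R\le e^{-2iL}+K^{2L}\fint_R\big(e^{-i}/K\big)^p\,d\mu\le H\omega_R.
\]
Thus Lemma~\ref{le:RH} applies with $Z=Z_i$ and $\tau:=H\omega_Q$. Since $\tau/2\ge e^{-2iL}$, we have $\{w>\tau/2\}\subseteq\{p<2L\}$.

For large $j$ we have $L>1/s$, so $p<\min\{1/m_Q,2L\}-1/s$ on $Y_3$. This means that $w>\Lambda\tau$ on $Y_3$, where $\Lambda:=e^{i/s}/H\ge1$. Consequently
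\[
\int_{Y_3}\big(e^{-j}/K_*\big)^p\,d\mu\le w(Y_3)
\le3\Lambda^{-\varepsilon}\int_{Q\cap\{p<2L\}}e^{-ip}\,d\mu
\le3\Lambda^{-\varepsilon}(e^sK_1)^{2L}\int_Q\phi_j\,d\mu.
\]
For large $j$, we have $\varepsilon\log\Lambda\ge\sqrt j/(C\log j)$, whereas $(e^sK_1)^{2L}\le\exp(C\log^2j)$. So the factor in front of the last integral is at most $j^{-8}$ once $j$ exceeds a bound independent of $Q$.

Since $Q\subseteq Z_j$, the contributions of $Y_2$ and $Y_3$ are covered by the second term of $v_j$. This proves \eqref{eq:median}.
\end{proof}

\section{Proof of the Main Theorems}\label{sec:proof}

We regard a finite family $\mathcal{F}$ of cubes as a measure space in which the point $Q$ has mass $\mu(Q)$. Let $\|\cdot\|_\pi$ and $\|\cdot\|_{\pi'}$ be the Luxemburg norms on this space for the conjugate exponents $Q\mapsto1/m_Q$ and $Q\mapsto1/m_Q'$. Theorem~\ref{th:toolbox} applies to them. All sequences below are nonnegative.

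\begin{lemma}[Suprema over arbitrary families]\label{le:sup}
Assume \eqref{T}. For every finite family $\mathcal{F}$,
\[
\Big\|\sup_{Q\in\mathcal{F}}t_Q\one_Q\Big\|_\pp\le C\|t\|_\pi
\qquad\text{and}\qquad
\Big\|\sup_{Q\in\mathcal{F}}t_Q\one_Q\Big\|_\pd\le C\|t\|_{\pi'}.
\]
\end{lemma}
\begin{proof}
By symmetry it suffices to prove the first inequality. Assume $\sum_Q\mu(Q)t_Q^{1/m_Q}\le1$. If $t_Q>1$, then $m_Q>0$ and $t_Q=e^{-um_Q}$ with $\log\mu(Q)\le u<0$. In this case \eqref{eq:window} gives $\varrho_\pp(t_Q\one_Q/K)\le\mu(Q)t_Q^{1/m_Q}$.

For $j\ge1$, let $\mathcal{F}_j$ consist of the maximal cubes among those with $e^{-j}<t_Q\le e^{1-j}$. Each $\mathcal{F}_j$ is disjoint, so Theorem~\ref{th:median} yields
\begin{align*}
\varrho_\pp\Big(\frac{\sup_Qt_Q\one_Q}{eK_*}\Big)
&\le\sum_{t_Q>1}\mu(Q)t_Q^{1/m_Q}+\sum_{j\ge1}\sum_{Q\in\mathcal{F}_j}\int_Q\big(e^{-j}/K_*\big)^p\,d\mu\\
&\le1+\sum_{j\ge1}\int_\Omega v_j\,d\mu\le C.\qedhere
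\end{align*}
\end{proof}

A family $\mathcal{S}$ is \emph{sparse} if there are pairwise disjoint sets $E_Q\subseteq Q$, $Q\in\mathcal{S}$, with $\mu(E_Q)\ge\frac34\mu(Q)$. If $R\subsetneq Q$ both belong to such a family, then $\mu(R)\le\frac13\mu(Q)$.

\begin{lemma}[Sums over sparse families]\label{le:sum}
Assume \eqref{T}, and assume either $p_->1$ or \eqref{D}. For every finite sparse family $\mathcal{S}$,
\[
\Big\|\sum_{Q\in\mathcal{S}}c_Q\one_Q\Big\|_\pd\le C\|c\|_{\pi'}.
\]
\end{lemma}
\begin{proof}
Write $\qq:=\pd$, $\beta:=1/\qq$ and $G:=\sum_Qc_Q\one_Q$. We may assume that all $c_Q$ are positive. If $p_->1$, put $\delta:=1-1/p_-$; otherwise take $\delta$ from \eqref{D}. Split $G=G_1+G_2+G_3$, where $G_k(y)$ is the sum of $c_Q$ over the cubes $Q\ni y$ of $\mathcal{S}$ that satisfy the $k$th of the conditions
\[
\beta(y)\le\min\{m_Q',\tfrac\delta2\};\qquad
m_Q'<\beta(y)\ \text{ and }\ m_Q'\le\tfrac\delta2;\qquad
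\min\{\beta(y),m_Q'\}>\tfrac\delta2.
\]
If $p_->1$, then $G_1=G_2=0$ almost everywhere, and only Step~3 is needed.

Under \eqref{D}, Lemma~\ref{le:basic}(a) for $\qq$ gives
\begin{equation}\label{eq:D1}
\mu(R)^{m_R'-\delta}\le C\mu(Q)^{m_Q'-\delta}\qquad\text{whenever }R\subseteq Q.
\end{equation}
Take $R=Q_k(y)$ and let $k\to\infty$. By Lemma~\ref{le:basic}(d), $\beta(y)\ge\delta$ for almost every $y$ that is not an atom. (On a non-atomic space, this forces $p_->1$.) For an atom $y\in Q$ we obtain
\begin{equation}\label{eq:D2}
\mu_y^{\beta(y)-\delta}\le C\mu(Q)^{m_Q'-\delta}.
\end{equation}

\medskip\noindent\textbf{Step~1: $\|G_1\|_\qq\le C\|c\|_{\pi'}$.}
The function $G_1$ vanishes almost everywhere outside the countable set of atoms. Assume $\|c\|_{\pi'}\le1$ and put $a_Q:=c_Q\mu(Q)^{m_Q'}$. Then $a_Q\le1$ and $\sum_Qa_Q^{1/m_Q'}\le1$.

For an atom $y\in Q$, put $\theta_{y,Q}:=\mu_y/\mu(Q)$. By \eqref{eq:D2}, $c_Q\mu_y^{\beta(y)}\le C\theta_{y,Q}^\delta a_Q$. By sparseness, $\sum_{Q\in\mathcal{S},\,Q\ni y}\theta_{y,Q}^{\delta/2}\le C$. Hence there is a constant $C_1$ with
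\[
\mu_y^{\beta(y)}\,G_1(y)/C_1\le\max_Q\theta_{y,Q}^{\delta/2}\,a_Q\le1,
\]
the maximum being over the cubes counted in $G_1(y)$. For these cubes, $q(y)\ge2/\delta$ and $q(y)\ge1/m_Q'$. Atoms with $q(y)=\infty$ contribute nothing to the modular, and therefore
\[
\varrho_\qq(G_1/C_1)=\sum_y\big(\mu_y^{\beta(y)}G_1(y)/C_1\big)^{q(y)}
\le\sum_Qa_Q^{1/m_Q'}\sum_{y\in Q}\theta_{y,Q}\le1.
\]

\medskip\noindent\textbf{Step~2: $\|G_2\|_\qq\le C\|c\|_{\pi'}$.}
We claim that every cube $Q$ counted in $G_2(y)$ has measure comparable to $\max\{1,\mu_y\}$. Recall that $m_Q'\le\delta/2$ and $m_Q'<\beta(y)$.

Clearly $\mu(Q)\ge\mu_y$. If $\mu(Q)<\rho_0$, then $Q$ has an ancestor of measure in $[\rho_0,\CD\rho_0]$, and \eqref{eq:D1} gives $\mu(Q)^{-\delta/2}\le C$. This proves the lower bound.

If $\mu_y\ge1$, then \eqref{eq:D2} gives $\mu_y^{m_Q'-\delta}\le C\mu(Q)^{m_Q'-\delta}$, so $(\mu(Q)/\mu_y)^{\delta/2}\le C$. If $\mu_y<1<\mu(Q)$, then $Q$ has a subcube $R\ni y$ with $1/\CD\le\mu(R)\le1$, and \eqref{eq:D1} gives $1/\CD\le C\mu(Q)^{-\delta/2}$. This proves the upper bound, and with it the claim.

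By sparseness, $G_2(y)$ thus has a bounded number of terms. So $G_2\le C\sup_Qc_Q\one_Q$, and Lemma~\ref{le:sup} applies.

\medskip\noindent\textbf{Step~3: The part $G_3$.}
Normalize so that $\|G\|_\qq=\frac14$. We must bound $\|c\|_{\pi'}$ from below. Put $q_0:=2/\delta$, $\Gamma:=\{q<q_0\}$ and $\mathcal{S}_3:=\{Q\in\mathcal{S}:m_Q'>\delta/2\}$. For $Q\in\mathcal{S}_3$, define
\[
S_Q:=\sum_{R\in\mathcal{S}_3,\ R\supseteq Q}c_R,\qquad\lambda_Q:=S_Q^{1/m_Q'}.
\]
By the definition of the median, $S_Q^{q}\ge\lambda_Q$ on at least half of $Q$, and hence on a subset of $E_Q$ of measure at least $\mu(Q)/4$. Since $S_Q\le G$ on $Q$,
\begin{equation}\label{eq:lambda}
\sum_{Q\in\mathcal{S}_3}\mu(Q)\lambda_Q\le4\varrho_\qq(G)\le1.
\end{equation}
As in~\cite{GOR}, we sum the inequality $S_Q^q-(S_Q-c_Q)^q\le q\,c_QS_Q^{q-1}$ over the cubes containing a point of $\Gamma$. This gives
\[
\varrho_\qq(G_3)\le q_0\sum_{Q\in\mathcal{S}_3}\frac{c_Q}{S_Q}\,I_Q,\qquad
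I_Q:=\int_{Q\cap\Gamma}S_Q^{q(x)}\,d\mu(x).
\]
Let $J\ge1$ be an integer, and let $v_j$ be the functions of Theorem~\ref{th:median} for $\qq$. There are three cases.
\begin{itemize}
\item If $S_Q\ge1$, then $1\le\lambda_Q\le1/\mu(Q)$, and \eqref{eq:window} gives $I_Q\le K^{q_0}\mu(Q)\lambda_Q$.
\item If $e^{-J}\le S_Q<1$, then $I_Q\le\mu(Q)\le e^{Jq_0}\mu(Q)\lambda_Q$.
\item If $e^{-j}\le S_Q<e^{1-j}$ with $j>J$, then $I_Q\le(eK_*)^{q_0}\big(\mu(Q)\lambda_Q+\int_Qv_j\,d\mu\big)$.
\end{itemize}
For fixed $x$ and $j$, the numbers $c_Q$ with $Q\ni x$ and $e^{-j}\le S_Q<e^{1-j}$ add up to less than $e^{1-j}$. The corresponding ratios $c_Q/S_Q$ therefore add up to at most $e$. Since $\lambda_Q/S_Q=\lambda_Q^{m_Q}$, we obtain
\[
\varrho_\qq(G_3)\le C_J\sum_{Q\in\mathcal{S}_3}\mu(Q)\,c_Q\,\lambda_Q^{m_Q}+C\sum_{j>J}\int_\Omega v_j\,d\mu,
\]
with $C$ independent of $J$. By \eqref{eq:lambda} and H\"older's inequality on $\mathcal{S}_3$, the first sum is at most $2\|c\|_{\pi'}$. Fix $J$ so that the second term is at most $8^{-q_0}/2$.

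If $2C_J\|c\|_{\pi'}>8^{-q_0}/2$, we have the required lower bound. Otherwise $\varrho_\qq(8G_3)\le1$, so $\|G_3\|_\qq\le\frac18$. Then Steps~1 and~2 give $\frac18\le\|G_1\|_\qq+\|G_2\|_\qq\le C\|c\|_{\pi'}$, which is again the required bound.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:all}]
We begin with a duality observation. Assume \eqref{T}, and let $\mathcal{F}$ be a finite family for which $\|\sum_{Q\in\mathcal{F}}c_Q\one_Q\|_\pd\le C\|c\|_{\pi'}$ for all $c$. Lemma~\ref{le:sup}, the norm conjugate formula on $\mathcal{F}$, and H\"older's inequality give
\begin{equation}\label{eq:dual}
\Big\|\sup_{Q\in\mathcal{F}}|f|_Q\one_Q\Big\|_\pp
\le C\big\|(|f|_Q)_Q\big\|_\pi
\le C\sup_{\|c\|_{\pi'}\le1}\int_\Omega|f|\sum_{Q\in\mathcal{F}}c_Q\one_Q\,d\mu
\le C\|f\|_\pp.
\end{equation}

\medskip\noindent\textbf{Step~1: The weak type.}
If $\mathcal{Q}$ is a disjoint family of cubes with $|f|_Q>t$, then $t\one_{\bigcup\mathcal{Q}}\le T_\mathcal{Q}f$. By the Fatou property, (b) implies (c). By Lemma~\ref{le:weak}, (c) implies \eqref{T}. Now assume \eqref{T}. Over a disjoint family, sums and suprema coincide, so Lemma~\ref{le:sup} shows that \eqref{eq:dual} holds for all finite disjoint families. The Fatou property then gives (b). This proves Theorem~\ref{th:all}(i).

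\medskip\noindent\textbf{Step~2: Sufficiency for the strong type.}
Assume (b), and either $p_->1$ or \eqref{D}. Then \eqref{T} holds by Step~1, and by Lemma~\ref{le:sum}, \eqref{eq:dual} holds for all finite sparse families.

Given $f\in L^\pp(\Omega,\mu)$ and any finite family $\mathcal{F}$, select its maximal cubes. Inside each selected cube $Q$, select the maximal $R\in\mathcal{F}$ with $|f|_R>4|f|_Q$, and continue in this way. The cubes selected inside $Q$ fill at most a quarter of it, so the resulting family $\mathcal{S}$ is sparse. Moreover,
\[
\sup_{Q\in\mathcal{F}}|f|_Q\one_Q\le4\sup_{Q\in\mathcal{S}}|f|_Q\one_Q.
\]
Letting $\mathcal{F}$ increase to $\mathcal{G}$, we obtain $\|M^\mathcal{G}f\|_\pp\le C\|f\|_\pp$. Since (a) trivially implies (b), this completes the proof of Theorem~\ref{th:main}.

\medskip\noindent\textbf{Step~3: Necessity of \eqref{D}.}
Let $M^\mathcal{G}$ be bounded with norm $A$. Suppose that $R\subseteq Q$ and $\mu(Q)\ge(2\CD)^n\mu(R)$. Then there are cubes $R=R_0\subset R_1\subset\dots\subset R_n\subseteq Q$ with $2\le\mu(R_k)/\mu(R_{k-1})\le2\CD$. On $R_k\setminus R_{k-1}$ we have $M^\mathcal{G}f\ge\mu(R_k)^{-1}\int_R|f|\,d\mu$. Hence
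\[
\frac n2\int_R|f|\,d\mu\le\int_QM^\mathcal{G}f\,d\mu\le2A\|f\|_\pp\|\one_Q\|_\pd.
\]
By the norm conjugate formula, $\|\one_R\|_\pd\le(8A/n)\|\one_Q\|_\pd$.

Fix $n\ge16A$ and put $\Theta:=(2\CD)^n$. We have shown that $\|\one_R\|_\pd\le\frac12\|\one_Q\|_\pd$ whenever $R\subseteq Q$ and $\mu(Q)\ge\Theta\mu(R)$. Iterating along ancestors of $R$ whose consecutive measure ratios lie in $[\Theta,\CD\Theta]$ gives \eqref{D} with $C=2$ and $\delta=\log2/\log(\CD\Theta)$. Together with Step~2, this proves Theorem~\ref{th:all}(ii).
\end{proof}

\end{document}
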